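\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\bb{\mathfrak b}
\newcommand\cc{\mathfrak c}
\newcommand\tg{\tilde{\mathfrak g}}
\newcommand\C{\mathbb C}
\newcommand\W{\mathcal W}
\newcommand\F{\mathcal F}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Folding of $\W$--algebras at the critical level}
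\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at the critical level, the universal subregular $\W$--algebra of $so(2n+1)$ is a quotient of that of $sl(2n)$. This confirms a conjecture recorded by Creutzig, Dai and Song. More generally, we classify the pairs $(\g,f)$, with $f$ non-regular, whose critical level $\W$--algebra is a proper graded quotient of another one. They are the subregular pairs of types $B_n$, $F_4$, $G_2$, the pairs of type $C_n$ with two Jordan blocks, and the pair given by the $8$--dimensional orbit of $G_2$. In each case we construct the quotient map by free fields and show that its kernel is generated by central elements. In particular, we obtain new isomorphisms between simple $\W$--algebras.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a nilpotent element of a complex simple Lie algebra $\g$. Quantum Hamiltonian reduction attaches to the pair $(\g,f)$ and to a level $k$ a vertex algebra $\W^k(\g,f)$ \cite{KRW}, \cite{KW}. We write $\W(\g,f)$ for this algebra at the critical level $k=-h^\vee$, and $\W_{-h^\vee}(\g,f)$ for its simple graded quotient. Arakawa \cite{A1} showed that the center of $\W(\g,f)$ is the Feigin--Frenkel center, and that the associated variety of $\W_{-h^\vee}(\g,f)$ is the intersection of the Slodowy slice at $f$ with the nilpotent cone.

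Different Lie algebras can have isomorphic nilpotent slices, so one may ask whether their $\W$--algebras are related. Creutzig, Dai and Song \cite{CDS} recently deduced from Feigin--Semikhatov duality that the simple subregular $\W$--algebras of $sl(2n)$ and $so(2n+1)$ are isomorphic at the critical level. In \cite[\S1.1]{CDS} they record a stronger conjecture, communicated to them by Linshaw: there should be a surjection of universal $\W$--algebras
\begin{equation}\label{conj}
\W^{-2n}(sl(2n),f_{sub})\twoheadrightarrow \W^{-2n+1}(so(2n+1),f_{sub}).
\end{equation}

We prove this conjecture and find all the non-regular $\W$--algebras which are quotients of this kind. Sections 2--4 contain the general theory, which leads to a criterion for the existence of a surjection. The criterion is verified for the classical types in Section 5 and for the exceptional types in Section 6. In Section 7 we show that the resulting list is complete.

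\subsection{Classification of quotients}
In Table 1, nilpotent orbits are given by Jordan types or by Bala--Carter labels, and $n\ge2$. In the second row $a\ge b\ge1$ and $a+b=2n$; thus either $a,b$ are even, or $a=b=n$ is odd.

\vskip8pt
\centerline{\begin{tabular}{c|c|c|c|c}
$\g$ & $f$ & $\tg$ & $\tilde f$ & $D$\\\hline
$B_n$ & $(2n-1,1,1)$ & $A_{2n-1}$ & $(2n-1,1)$ & $3,5,\dots,2n-1$\\\hline
$C_n$ & $(a,b)$ & $D_{n+1}$ & $(a+1,b+1)$ & $n+1$\\\hline
$F_4$ & $F_4(a_1)$ & $E_6$ & $E_6(a_1)$ & $5,9$\\\hline
$G_2$ & $G_2(a_1)$ & $D_4$ & $(5,3)$ & $4,4$\\\hline
$G_2$ & $\tilde A_1$ & $C_3$ & $(4,1,1)$ & $4$
\end{tabular}}
\vskip5pt
\centerline{\small Table 1}
\vskip8pt

\begin{theorem}\label{main}
(1) For each row of Table 1 there is a surjective homomorphism of graded vertex algebras
$$\W(\tg,\tilde f)\twoheadrightarrow\W(\g,f).$$
Its kernel is generated by central elements whose conformal weights are listed in column $D$.

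(2) Conversely, let $f$ be a non-regular nilpotent element of a simple Lie algebra $\g$. Assume that $\W(\g,f)$ is a proper graded quotient of $\W(\g',f')$ for some simple Lie algebra $\g'$ and some nilpotent $f'\in\g'$. Then $(\g,f)$ occurs in the first two columns of Table 1.
\end{theorem}

The first row of the table is \eqref{conj}. For the simple quotients we obtain the following consequence, in which the first row recovers the result of \cite{CDS}.

\begin{cor}\label{simple}
The simple graded quotients of $\W(\tg,\tilde f)$ and $\W(\g,f)$ are isomorphic for each row of Table 1. In particular,
\begin{align*}
\W_{-n-1}(C_n,f_{(a,b)})&\cong\W_{-2n}(D_{n+1},f_{(a+1,b+1)}), &
\W_{-9}(F_4,f_{sub})&\cong\W_{-12}(E_6,f_{sub}),\\
\W_{-4}(G_2,f_{\tilde A_1})&\cong\W_{-4}(C_3,f_{(4,1,1)}), &
\W_{-4}(G_2,f_{sub})&\cong\W_{-6}(D_4,f_{sub}).
\end{align*}
\end{cor}

\subsection{Screening operators and folding}
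For generic $k$, Genra \cite{G1}, \cite{G2} realized $\W^k(\g,f)$ inside the tensor product of a Weyl vertex algebra and a Heisenberg vertex algebra. The image is the joint kernel of screening operators, one for each simple root $\al_i$, and each operator involves a polynomial $P_i$ in the Weyl fields. These operators are singular at the critical level, but their kernels have limits. In Theorem \ref{image} we show, for the pairs we need, that the limits still cut out the $\W$--algebra.

The main observation is that the $i$-th limit depends on $P_i$ only through an automorphism whose defining formula is linear in $d\log P_i$. We can therefore merge orthogonal simple roots, provided that we multiply their polynomials (Proposition \ref{crit}). For instance, in the subregular $\W$--algebra of $D_4$ the three outer nodes carry linear polynomials in one variable. Their product is the cubic carried by the long simple root in the subregular $\W$--algebra of $G_2$.

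The idea of taking limits of screening operators at the critical level is due to Feigin and Frenkel \cite{FF}, \cite{F}, and for regular $f$ Theorem \ref{image} is their description of the center; see also \cite{BFN}. The involutions used in its proof are birational reflections of the kind studied by Noumi and Yamada \cite{NY}.

\subsection{A connection with Poisson deformations}
The pairs $(\g,f)$ of Table 1 were singled out by Lehn, Namikawa and Sorger \cite{LNS}. They are the non-regular pairs for which the Slodowy slice is not the universal Poisson deformation of its nilpotent part. We deduce part (2) of Theorem \ref{main} from their work.

Part (1) has finite-dimensional predecessors. For the isomorphisms of nilpotent slices, see Slodowy \cite{S} in the subregular case, and \cite{HL}, \cite{LNS} for the other orbits. Surjections between subregular finite $\W$--algebras were obtained by Ambrosio, Carnovale, Esposito and Topley \cite{ACET}. These isomorphisms and surjections are not used in our proof.

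\section{Setup}
\subsection{The Li filtration}
For a vertex algebra $V$, let $F^\bullet V$ be the decreasing Li filtration \cite{L}, and let $R_V=V/F^1V$. The algebra $\gr V$ is commutative, and it is generated by $R_V$ as a differential algebra. If $V$ is graded by non-negative weights, then $F^jV$ lies in weights $\ge j$. Hence a graded homomorphism $V\to V'$ of such algebras is onto as soon as $R_V\to R_{V'}$ is onto.

We write $\C[JX]$ for the algebra of functions on the arc space of an affine variety $X$. Let $S$ be an affine space with coordinates $y_c$, and let $X\to S$ be a morphism which is \'etale at a point $\eta$. Then
\begin{equation}\label{etale}
\mathcal O_{X,\eta}\otimes_{\C[X]}\C[JX]=\mathcal O_{X,\eta}[\partial^ny_c: n\ge1]
\end{equation}
is a polynomial ring in the $\partial^ny_c$. In particular, $\C[JS]\to\C[JX]$ is injective.

\subsection{Slodowy slices}
Let $G$ be the adjoint group of $\g$, and let $(\cdot|\cdot)$ be the normalized invariant form. Fix an $sl(2)$--triple $\{e,2x,f\}$, and let $\g=\bigoplus_j\g_j$ be the eigenspace decomposition of $\ad x$. Then $f$ lies in the open orbit of the centralizer of $x$ on $\g_{-1}$, and it can be replaced by any element of this orbit.

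Choose a Cartan subalgebra $\h\ni x$ and simple roots $\al_i$, $i\in I$, with $\al_i(x)\in\{0,\frac12,1\}$. Set $I_j=\{i:\al_i(x)=j\}$. The numbers $2\al_i(x)$ form the weighted Dynkin diagram of $f$ \cite{CM}. Let $e_i,h_i,f_i$ be Chevalley generators, $\bb_\pm$ the standard opposite Borel subalgebras, $W$ the Weyl group and $s_i$ the simple reflections. We identify $\h$ with $\h^*$ and put $\cc=\h^*/W$. Let $N_{>0}$ and $N_0$ be the unipotent groups with Lie algebras $\g_{>0}$ and $\g_0\cap[\bb_+,\bb_+]$.

Let $S=f+\g^e$ be the Slodowy slice and $\chi:S\to\cc$ the adjoint quotient. We use the following known facts.
\begin{itemize}
\item[(S1)] The action map $N_{>0}\times S\to f+\g_{\ge-1/2}$ is an isomorphism \cite{GG}, and $G\times S\to\g$ is smooth \cite{S}.
\item[(S2)] The map $\chi$ is flat and surjective. Its fibres are reduced, irreducible and normal \cite{S}, \cite{P}.
\item[(S3)] Let $\dot\g$ be the variety of pairs $(y,\bb)$ with $\bb$ a Borel subalgebra and $y\in\bb$. The natural map $\dot\g\to\g\times_\cc\h^*$ is an isomorphism over the regular elements of $\g$. The pairs with $y$ non-regular have codimension at least two in $\dot\g$ \cite{K}, \cite{S}.
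\end{itemize}

We grade $\C[S]$ by giving weight $j+1$ to the coordinates on $\g^e\cap\g_j$, and we let $\mathbf w(\g,f)$ be the multiset of these weights. Let $\mathbf d(\g)$ be the multiset of degrees of the basic invariants of $W$. The map $\chi^*$ is graded.

\subsection{The Miura map}\label{miura}
Put $\ka=k+h^\vee$. Let $\Phi$ be the Weyl vertex algebra with generators $\Phi_u$, $u\in\g_{1/2}$, of weight $\frac12$, and with $[{\Phi_u}_\la\Phi_v]=(f|[u,v])$. By \cite{KW}, $\W^k(\g,f)$ is the kernel of the BRST differential on the tensor product of $\Phi$ with an affine vertex algebra of $\g_{\le0}$. This tensor product has finite-dimensional weight spaces. For all $k$ we have, as graded algebras,
\begin{equation}\label{grW}
R_{\W^k(\g,f)}=\C[S],\qquad \gr\W^k(\g,f)=\C[JS];
\end{equation}
see \cite{DK}, \cite{A2}. In a PBW basis the differential is polynomial in $\ka$, and by \eqref{grW} its kernel has constant dimension in each weight. Therefore each element of $\W(\g,f)$ is the value at $\ka=0$ of a polynomial family $v(\ka)\in\W^k(\g,f)$.

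The projection $\g_{\le0}\to\g_0$ induces the Miura map
$$\W^k(\g,f)\to V^{\tau}(\g_0)\otimes\Phi,$$
where $\tau$ is $\ka(\cdot|\cdot)$ minus half the Killing form of $\g_0$. On the algebras $R$, it is the restriction of $N_{>0}$--invariant functions from $f+\g_{\ge-1/2}$ to $f+\g_{-1/2}+\g_0$; see \cite{G2}, \cite{N}.

\subsection{The Wakimoto realization}
Until Section 7 we consider only pairs such that {\sl no two nodes of $I_0$ are adjacent}. Thus $[\g_0,\g_0]$ is a sum of copies of $sl(2)$.

Let $\pi_\ka$ be the Heisenberg vertex algebra with generators $b_u$, $u\in\h$, and brackets $[{b_u}_\la b_v]=\ka(u|v)\la$. Put $b_i=b_{h_i}$ and $\ka_i=2\ka/(\al_i|\al_i)$, so that
$$[{b_i}_\la b_u]=\ka_i\al_i(u)\la.$$
Let $M$ be the tensor product of $\Phi$ with the Weyl vertex algebra generated by $\beta_l,\gamma_l$, $l\in I_0$, where $[{\beta_l}_\la\gamma_{l'}]=\delta_{ll'}$. The fields $b_u,\beta_l$ have weight $1$, and the $\gamma_l$ have weight $0$. The Wakimoto realization of $V^\tau(\g_0)$ is given, for $l\in I_0$ and $u\in\h$, by
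\begin{equation}\label{wak}
\begin{gathered}
e_l\mapsto\beta_l,\qquad u\mapsto b_u-\sum_{l\in I_0}\al_l(u):\!\gamma_l\beta_l\!:,\\
f_l\mapsto-:\!\gamma_l^2\beta_l\!:+(\ka_l-2)\partial\gamma_l+\gamma_lb_l.
\end{gathered}
\end{equation}
Its composition with the Miura map is a graded homomorphism
$$\rho_\ka:\W^k(\g,f)\to M\otimes\pi_\ka,$$
which depends polynomially on $\ka$.

Set $n(\gamma)=\exp(-\sum_{l\in I_0}\gamma_le_l)$, and define elements $P_i\in M$ by
\begin{equation}\label{P}
P_i=\begin{cases}\beta_i& i\in I_0,\\
\Phi_{\Ad n(\gamma)e_i}& i\in I_{1/2},\\
(f|\Ad n(\gamma)e_i)& i\in I_1.\end{cases}
\end{equation}
For $\ka\ne0$, let $\pi_\ka(-\al_i)$ be the Fock module with highest weight vector $v_i$ of weight $-\al_i$. Its translation operator satisfies $\partial v_i=-\ka_i^{-1}(b_i)_{(-1)}v_i$. For $w\in M\otimes\pi_\ka(-\al_i)$ let
\begin{equation}\label{Q}
Q_w(v)=\Res_z e^{z\partial}Y(v,-z)w,\qquad v\in M\otimes\pi_\ka .
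\end{equation}
By skew-symmetry, $Q_{P_i\otimes v_i}$ is the screening operator $\int P_i(z)\exp(-\ka_i^{-1}\int b_i(z))\,dz$. In what follows, ``generic'' means outside a countable set.

\begin{theorem}[Genra \cite{G1}, \cite{G2}]\label{genra}
For generic $\ka$, the image of $\rho_\ka$ is the joint kernel of the operators $Q_{P_i\otimes v_i}$, $i\in I$.
\end{theorem}

Let $\pi^i_\ka\subset\pi_\ka$ be the vertex subalgebra generated by the $b_u$ with $\al_i(u)=0$ and by
$$T_i=\,:\!b_ib_i\!:+\,2(\ka_i-1)\partial b_i.$$
For $\ka\ne0$ the vector $T_i/4\ka_i$ is a Virasoro vector. For generic $\ka$, the kernel of $Q_{v_i}$ on $\pi_\ka$ is $\pi_\ka^i$ \cite[\S15.4]{FB}.

At $\ka=0$ we omit the subscript $\ka$, and we set $\F=M\otimes\pi$. The algebra $\pi$ is commutative, and $T_i=b_i^2-2\partial b_i$.

\subsection{The classical Wakimoto map}
Let $X=\Spec R_M$ and $Y=\Spec R_\F=X\times\h^*$. These are affine spaces, and $\gr\F=\C[JY]$. Let $\mu:Y\to\h^*$ be the projection, and let $\phi:Y\to S$ be the morphism induced by $\rho$. Denote by $Y^{reg}$ the set of points which $\phi$ sends to regular elements of $\g$.

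\begin{lemma}\label{geom}
(1) The map $(\phi,\mu)$ takes values in $S\times_\cc\h^*$, and it restricts to an open embedding of $Y^{reg}$. The complement of $Y^{reg}$ in $Y$ has codimension at least two.

(2) Every regular semisimple element of $S$ is the image of a point at which $\phi$ is \'etale.
\end{lemma}
\begin{proof}
The symbols of \eqref{wak} define the map
$$(\gamma,\beta,\mu)\mapsto\Ad n(\gamma)\Big(\mu+\sum_{l\in I_0}\frac{\beta_l}{(e_l|f_l)}f_l\Big)\in\g_0.$$
So $Y$ is identified with the variety of pairs $(n,y)$, where $n\in N_0$ and
$$y\in f+\g_{-1/2}+\Ad n(\bb_-\cap\g_0)=(f+\g_{\ge-1/2})\cap\Ad n(\bb_-).$$
Write $y=\Ad g(s)$ with $g\in N_{>0}$ and $s\in S$, as in (S1). Then $\phi(n,y)=s$.

A Borel subalgebra opposite to $\bb_+$ has a unique expression as $\Ad(g^{-1}n)\bb_-$ with $g\in N_{>0}$ and $n\in N_0$. Hence $(n,y)\mapsto(s,\Ad(g^{-1}n)\bb_-)$ identifies $Y$ with the open subset of $S\times_\g\dot\g$ on which $\bb$ is opposite to $\bb_+$. Under this identification $\mu$ is the natural map to $\h^*$. Now (1) follows from (S3) by base change along the smooth map $G\times S\to\g$.

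Let $s\in S$ be regular semisimple. The big cells opposite to the $|W|$ Borel subalgebras containing $s$ cover the flag variety. So one of these Borel subalgebras is opposite to $\bb_+$, and $s$ lies in the image of $\phi$. By (1), $\phi$ is \'etale over $s$.
\end{proof}

By \eqref{etale} and Lemma \ref{geom}, the map $\gr\rho:\C[JS]\to\C[JY]$ is injective. Hence $\rho$ is injective, and from now on we regard $\W(\g,f)$ as a subalgebra of $\F$.

\section{The Wakimoto realization at the critical level}
\subsection{Limits of kernels of screening operators}
\begin{defi}
A {\sl Darboux system} is a set of generators $p_1,\dots,p_m,q_1,\dots,q_m$ of $M$ such that $[{p_a}_\la q_c]=\delta_{ac}$ and $[{p_a}_\la p_c]=[{q_a}_\la q_c]=0$.
\end{defi}

Fix a Darboux system and a nonzero polynomial $P\in\C[q]$. Let $M_P\supset M$ be the algebra of chiral differential operators on the open set $\{P\ne0\}$ of $\C^m$ \cite{MSV}. It is generated by the commutative differential algebra $\C[\partial^nq_a][P^{-1}]$ and by the $p_a$. The defining relations are $[{p_a}_\la p_c]=0$ and $[{p_a}_\la g]=\partial g/\partial q_a$ for $g\in\C[q,P^{-1}]$. Moreover, $\gr M_P=\C[JX][P^{-1}]$. Put
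$$\ell_a=P^{-1}\frac{\partial P}{\partial q_a},\qquad \ell'=P^{-1}\partial P.$$

\begin{lemma}\label{theta}
Fix $i\in I$.

(1) For every $\ka$ there is an automorphism $\theta_\ka$ of $M_P\otimes\pi_\ka$ which fixes $\C[q,P^{-1}]$ pointwise and satisfies
$$\theta_\ka(p_a)=p_a+\tfrac12\ell_ab_i-\tfrac{\ka_i}4\ell_a\ell',\qquad
\theta_\ka(b_u)=b_u-\tfrac{\ka_i}2\al_i(u)\ell'.$$
Its inverse is given by the same formulas with $P^{-1}$ in place of $P$.

(2) For generic $\ka$, the kernel of $Q_{P\otimes v_i}$ on $M_P\otimes\pi_\ka$ is $\theta_\ka(M_P\otimes\pi^i_\ka)$.
\end{lemma}
\begin{proof}
(1) Since $\partial\ell_a/\partial q_c$ is symmetric in $a$ and $c$, we have
\begin{align*}
&[{p_a}_\la\ell']=(\la+\partial)\ell_a,\qquad
[{\ell_ab_i}\,{}_\la b_u]=\ka_i\al_i(u)(\la+\partial)\ell_a,\\
&[{p_a}_\la\ell_cb_i]+[{\ell_ab_i}\,{}_\la p_c]=0,\qquad
[{\ell_ab_i}\,{}_\la\ell_cb_i]=2\ka_i\ell_c(\la+\partial)\ell_a,\\
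&[{p_a}_\la\ell_c\ell']+[{\ell_a\ell'}\,{}_\la p_c]=2\ell_c(\la+\partial)\ell_a.
\end{align*}
The first line gives $[\theta_\ka(p_a)_\la\theta_\ka(b_u)]=0$. The other two lines give $[\theta_\ka(p_a)_\la\theta_\ka(p_c)]=0$. The remaining relations are clearly preserved, so $\theta_\ka$ is an endomorphism. Replacing $P$ by $P^{-1}$ changes the signs of $\ell_a$ and $\ell'$, and substitution shows that this gives the inverse.

(2) The module $L=M_P\otimes\pi_\ka(-\al_i)$ is generated by the vector $w_0=1\otimes v_i$, with defining relations
\begin{equation}\label{rel}
g_{(n)}w_0=(p_a)_{(n)}w_0=0,\qquad (b_u)_{(n)}w_0=-\delta_{n0}\al_i(u)w_0
\end{equation}
for $n\ge0$ and $g\in\C[q,P^{-1}]$. Let $w=P\otimes v_i$. For $n\ge0$ we have
$$(p_a)_{(n)}w=\delta_{n0}\,\ell_aP\otimes v_i,\qquad(\ell_ab_i)_{(n)}w=-2\delta_{n0}\,\ell_aP\otimes v_i,$$
while the non-negative modes of $g$, $\ell'$ and $\ell_a\ell'$ kill $w$. Hence $w$ satisfies \eqref{rel} for the action twisted by $\theta_\ka$. We obtain a linear map $\Theta:L\to L$ such that
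$$\Theta w_0=w,\qquad \Theta\,Y(v,z)=Y(\theta_\ka v,z)\,\Theta.$$
The same construction for $P^{-1}$ gives an inverse of $\Theta$. Also $\partial w=-\ka_i^{-1}\theta_\ka(b_i)_{(-1)}w$, so $\Theta$ commutes with $\partial$. By \eqref{Q} we conclude that $Q_w\theta_\ka=\Theta Q_{w_0}$. Finally $Q_{w_0}=1\otimes Q_{v_i}$, whose kernel is $M_P\otimes\pi^i_\ka$ for generic $\ka$.
\end{proof}

In the rest of this section we assume that, {\sl for each $i\in I$, a Darboux system has been chosen in which $P_i$ is a nonzero polynomial in $q$}. The system may depend on $i$. Let $\theta_i$ be the automorphism of $M_{P_i}\otimes\pi$ given by Lemma \ref{theta} for $P=P_i$ and $\ka=0$. It fixes $\pi$ and $\C[q,P_i^{-1}]$ pointwise, and
\begin{equation}\label{log}
\theta_i(p_a)=p_a+\frac12\,\frac{\partial\log P_i}{\partial q_a}\,b_i.
\end{equation}
Define
$$\mathcal A_i=\theta_i(M_{P_i}\otimes\pi^i).$$

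The symbols of the derivatives of the generators of $\pi^i$ are $\partial^n(b_i^2)$ and $\partial^nb_u$, where $u$ runs over a basis of $\ker\al_i$. They are algebraically independent, by \eqref{etale} applied to $\h^*\to\h^*/s_i$. Therefore, for the filtration induced from $\pi$,
\begin{equation}\label{grpi}
\gr\pi^i=\C[J(\h^*/s_i)].
\end{equation}

\begin{lemma}\label{incl}
We have $\W(\g,f)\subset\mathcal A_i$ for all $i\in I$.
\end{lemma}
\begin{proof}
Identify all the $\pi_\ka$ as vector spaces by means of their monomial bases. Extend $v\in\W(\g,f)$ to a polynomial family $v(\ka)$, as in Subsection \ref{miura}. Take $P=P_i$ in Lemma \ref{theta} and write
$$\theta_\ka^{-1}\rho_\ka v(\ka)=\sum_s m_s\otimes c_s(\ka).$$
Here the sum is finite, the $m_s\in M_{P_i}$ are linearly independent, and the $c_s$ are polynomial in $\ka$. By Theorem \ref{genra} and Lemma \ref{theta}, $c_s(\ka)\in\pi^i_\ka$ for generic $\ka$.

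Choose $d$ so that all the $c_s$ lie in weights $\le d$. Let $t_1(\ka),\dots,t_N(\ka)$ be the ordered monomials of weight $\le d$ in the derivatives of the generators of $\pi^i_\ka$. They are polynomial in $\ka$, and they span $\pi_\ka^i$ in these weights. The vector $c_s(\ka)\wedge t_1(\ka)\wedge\dots\wedge t_N(\ka)$ vanishes for generic $\ka$, hence for $\ka=0$. Since the $t_j(0)$ are linearly independent, we get $c_s(0)\in\pi^i$.
\end{proof}

\subsection{Descent of functions on arc spaces}
Let $Y_i=\{P_i\ne0\}\subset Y$, and let $\bar\theta_i$ be the automorphism of $\C[Y_i]$ induced by $\theta_i$. Define an involution of $Y_i$ by
$$\sigma_i=\bar\theta_i(1\otimes s_i)\bar\theta_i^{-1}.$$
It acts as $s_i$ on $\C[\h^*]$. The quotient $Y_i/\sigma_i$ is isomorphic to an open subset of $X\times\h^*/s_i$. Automorphisms preserve the Li filtration, so \eqref{grpi} gives, for the induced filtration,
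\begin{equation}\label{grA}
\gr\mathcal A_i=\C[J(Y_i/\sigma_i)]\subset\C[JY_i].
\end{equation}
In view of Lemma \ref{incl}, the restriction of $\phi$ to $Y_i$ factors through a morphism $\phi_i:Y_i/\sigma_i\to S$.

\begin{lemma}\label{descent}
If $g\in\C[JY]$ belongs to $\C[J(Y_i/\sigma_i)]$ for all $i\in I$, then $g\in\C[JS]$.
\end{lemma}
\begin{proof}
By Lemma \ref{geom}(1), the field $\C(Y)$ is generated by $\C(S)$ and $\C(\h^*)$. It is therefore a Galois extension of $\C(S)$, whose group embeds in $W$ by restriction to $\C(\h^*)$. The $\sigma_i$ belong to this group and restrict to the $s_i$. So they generate it.

Let $y_c$ be coordinates on $S$. By \eqref{etale}, $g$ is in a unique way a polynomial in the $\partial^ny_c$, $n\ge1$, with coefficients in $\C(Y)$. Let $a$ be one of these coefficients. Applying \eqref{etale} to $\phi_i$ at a general point, we see that $a$ is fixed by $\sigma_i$. This holds for all $i$, so $a\in\C(S)$. It remains to show that $a$ has no poles.

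If a morphism to $S$ is \'etale at $\eta$ and the pullback of $a$ is regular at $\eta$, then $a$ is regular at the image of $\eta$. Thus, by \eqref{etale}, $a$ is regular at the image of every point where $\phi$ or one of the $\phi_i$ is \'etale. By Lemma \ref{geom}(2), this includes all the regular semisimple points of $S$.

Let $H_i\subset\h^*$ be the hyperplane fixed by $s_i$, and let $\Delta_i$ be its image in $\cc$. Every reflection is conjugate to a simple one, so the remaining points of $S$ form the union of the divisors $\chi^{-1}(\Delta_i)$. These divisors are irreducible by (S2).

Let $\eta$ be a general point of $X\times H_i$. The stabilizer of $\mu(\eta)$ in $W$ is $\{1,s_i\}$, so $\h^*/s_i\to\cc$ is \'etale at the image of $\mu(\eta)$. By Lemma \ref{geom}(1), $\eta$ lies in the $\sigma_i$--stable open set $\Omega=Y_i\cap Y^{reg}$. The open embedding $\Omega\to S\times_\cc\h^*$ intertwines $\sigma_i$ and $1\times s_i$. Hence $\Omega/\sigma_i$ is open in $S\times_\cc(\h^*/s_i)$, and $\phi_i$ is \'etale at the image of $\eta$. It follows that $a$ is regular at the point $\phi(\eta)$ of $\chi^{-1}(\Delta_i)$.

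So $a$ has no pole along any divisor of the affine space $S$, and $a\in\C[S]$.
\end{proof}

\begin{theorem}\label{image}
We have $\W(\g,f)=\{v\in\F: v\in\mathcal A_i\text{ for all }i\in I\}$.
\end{theorem}
\begin{proof}
One inclusion is Lemma \ref{incl}. Let $v\in F^j\F$ belong to all the $\mathcal A_i$, and assume that $v$ lies in weights $\le d$. By \eqref{grA} and Lemma \ref{descent}, its class in $\gr^j\F$ belongs to $\C[JS]=\gr\W(\g,f)$. So there is $v'\in\W(\g,f)$, lying in weights $\le d$, such that $v-v'\in F^{j+1}\F$. The vector $v-v'$ again belongs to all the $\mathcal A_i$, and we can repeat the argument. Once $j>d$, the remainder is zero.
\end{proof}

Set $Z(\g)=\bigcap_{i\in I}\pi^i$. When $f$ is regular we have $M=\C$, and the theorem identifies $Z(\g)$ with $\W(\g,f)$. Hence
\begin{equation}\label{RZ}
R_{Z(\g)}=\C[\h^*]^W,\qquad\gr Z(\g)=\C[J\cc].
\end{equation}
For any $f$ as above, the theorem shows that $Z(\g)$ is a central subalgebra of $\W(\g,f)$. By Lemma \ref{geom}(1), the inclusion induces $\chi^*$ on the algebras $R$. By \cite{A1} and a comparison of characters, $Z(\g)$ is the whole center.

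\section{A folding criterion}
Let $\tg$ be a second simple Lie algebra. The objects attached to it are marked with a tilde.

\begin{defi}
A {\sl folding} of $\tg$ onto $\g$ is a partition $\tilde I=\bigsqcup_{i\in I}O_i$ into nonempty sets with the following property. The linear map $r:\tilde\h\to\h$, defined by $r(\tilde h_j)=h_i$ for $j\in O_i$, satisfies
\begin{equation}\label{fold}
\al_i\circ r=\sum_{j\in O_i}\tilde\al_j\qquad\text{for all }i\in I.
\end{equation}
\end{defi}

Evaluating \eqref{fold} on $\tilde h_j$ for $j\in O_i$, we see that the nodes of $O_i$ are pairwise non-adjacent. A folding need not come from a diagram automorphism. Since $\tilde\pi$ and $\pi$ are commutative, $r$ extends to a homomorphism of vertex algebras $r:\tilde\pi\to\pi$. It is here that the critical level is needed.

\begin{lemma}\label{center}
Assume that a folding of $\tg$ onto $\g$ is given.

(1) For each $i\in I$, the map $r$ sends $\bigcap_{j\in O_i}\tilde\pi^j$ into $\pi^i$.

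(2) The map $r$ induces surjections $\C[\tilde\cc]\to\C[\cc]$ and $Z(\tg)\to Z(\g)$.
\end{lemma}
\begin{proof}
(1) Write $\tilde\h=\mathfrak a\oplus\bigoplus_{j\in O_i}\C\tilde h_j$, where $\mathfrak a=\bigcap_{j\in O_i}\ker\tilde\al_j$, and factor $\tilde\pi$ accordingly. The subalgebra $\tilde\pi^j$ is obtained by replacing the $j$-th factor with the subalgebra generated by $\tilde T_j$. So the intersection is generated by the $\tilde T_j$, $j\in O_i$, and the $\tilde b_u$, $u\in\mathfrak a$. We have $r(\tilde T_j)=T_i$, and $r(\mathfrak a)\subset\ker\al_i$ by \eqref{fold}.

(2) The Langlands dual ${}^L\tg$ has Cartan subalgebra $\tilde\h^*$ and simple roots $\tilde h_j$. Let $\tilde E_j,\tilde F_j$ be its Chevalley generators, and put
$$E_i=\sum_{j\in O_i}\tilde E_j,\qquad F_i=\sum_{j\in O_i}\tilde F_j.$$
By \eqref{fold}, for $\nu\in\h^*$ we have
$$[E_i,F_{i'}]=\delta_{ii'}r^*\al_i,\qquad[r^*\nu,E_i]=\nu(h_i)E_i,\qquad[r^*\nu,F_i]=-\nu(h_i)F_i.$$
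In a finite-dimensional Lie algebra these relations imply the Serre relations. So $r^*$ extends to an embedding ${}^L\g\subset{}^L\tg$.

The element $\sum_iF_i$ is regular nilpotent in both algebras. Hence a Kostant slice of ${}^L\g$ is an affine subspace of a Kostant slice of ${}^L\tg$. By Kostant's theorem \cite{K}, restriction of invariant polynomials is onto, which gives the first surjection. By (1), $r$ maps $Z(\tg)$ into $Z(\g)$, and this map is onto by \eqref{RZ}.
\end{proof}

In particular $\mathbf d(\tg)=\mathbf d(\g)\sqcup D$ for a multiset $D$. The kernel of $\C[\tilde\cc]\to\C[\cc]$ is generated by homogeneous elements with degrees $D$. Since $Z(\tg)\to Z(\g)$ is onto, these generators lift to homogeneous elements $\zeta_1,\dots,\zeta_{|D|}\in Z(\tg)$ which are killed by $r$.

\begin{prop}\label{crit}
Assume that we are given a folding of $\tg$ onto $\g$, nilpotent elements $\tilde f$ and $f$, and an identification $\tilde M=M$ of graded vertex algebras. Suppose that:
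\begin{itemize}
\item[(a)] for each $i\in I$ there is a Darboux system in which all the $\tilde P_j$, $j\in O_i$, are nonzero polynomials in $q$, and $P_i$ is a nonzero scalar multiple of $\prod_{j\in O_i}\tilde P_j$;
\item[(b)] $\mathbf w(\tg,\tilde f)=\mathbf w(\g,f)\sqcup D$.
\end{itemize}
Then $1\otimes r:\tilde\F\to\F$ restricts to a graded surjection $\Psi:\W(\tg,\tilde f)\to\W(\g,f)$. Its kernel is generated by $\zeta_1,\dots,\zeta_{|D|}$.
\end{prop}
\begin{proof}
Fix $i\in I$, and use the Darboux system of (a) for $i$ and for all $j\in O_i$. By \eqref{log}, the $\tilde\theta_j$ with $j\in O_i$ extend to commuting automorphisms of $M_{P_i}\otimes\tilde\pi$. Let $\tilde\theta$ be their product.

If $j,j'\in O_i$ are distinct, then $\tilde\al_j(\tilde h_{j'})=0$. So $\tilde b_{j'}\in\tilde\pi^j$, and $\tilde\theta_{j'}^{\pm1}$ preserves $M_{P_i}\otimes\tilde\pi^j$. Lemma \ref{incl} now gives
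$$\W(\tg,\tilde f)\subset\tilde\theta\Big(M_{P_i}\otimes\bigcap_{j\in O_i}\tilde\pi^j\Big).$$
On the other hand, by (a),
$$(1\otimes r)\tilde\theta(p_a)=p_a+\frac12\sum_{j\in O_i}\frac{\partial\log\tilde P_j}{\partial q_a}\,b_i=\theta_i(p_a).$$
Thus $(1\otimes r)\tilde\theta=\theta_i(1\otimes r)$. By Lemma \ref{center}(1), the image of $\W(\tg,\tilde f)$ in $\F$ is contained in $\mathcal A_i$. This holds for all $i$, so by Theorem \ref{image} the image lies in $\W(\g,f)$. This defines $\Psi$.

Next we study the induced map $R_\Psi:\C[\tilde S]\to\C[S]$. Regard $\cc$ as a closed subvariety of $\tilde\cc$, and let $S'=\tilde S\times_{\tilde\cc}\cc$. By (S2), the scheme $S'$ is integral. The composition $\phi^*R_\Psi$ is the pullback along
$$Y=X\times\h^*\xrightarrow{\,1\times r^*\,}X\times\tilde\h^*\xrightarrow{\ \tilde\phi\ }\tilde S,$$
and this morphism takes values in $S'$.

For general $\nu\in\h^*$ the weight $r^*\nu$ is regular, because this is so when $\nu(h_i)=1$ for all $i$. For such $\nu$, Lemma \ref{geom}(1) shows that $\tilde\phi$ maps $X\times\{r^*\nu\}$ onto an open subset of the corresponding fibre of $\tilde\chi$. This fibre is irreducible, so $Y\to S'$ is dominant. Therefore $R_\Psi$ induces a graded injection $\C[S']\to\C[S]$.

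By flatness, $\C[\tilde S]$ is a graded free $\C[\tilde\cc]$--module. Hence the Hilbert series of $\C[S']$ is
$$\prod_{d\in D}(1-t^d)\prod_{w\in\mathbf w(\tg,\tilde f)}(1-t^w)^{-1}.$$
By (b) this is the Hilbert series of $\C[S]$. So $\C[S']=\C[S]$, and $\Psi$ is onto.

Finally, let $V$ be the quotient of $\W(\tg,\tilde f)$ by the ideal generated by $\zeta_1,\dots,\zeta_{|D|}$. Then $\Psi$ factors through $V$. The algebra $R_V$ is a quotient of $\C[S']=\C[S]$, so $\gr V$ is a quotient of $\C[JS]$. By \eqref{grW}, each weight space of $V$ has dimension at most that of the corresponding weight space of $\W(\g,f)$. Thus the surjection $V\to\W(\g,f)$ is an isomorphism.
\end{proof}

For even gradings, condition (a) can be read off from the Dynkin diagrams.

\begin{lemma}\label{even}
Assume that a folding is given, that $I_{1/2}=\tilde I_{1/2}=\emptyset$, and that the projection $\tilde I\to I$ restricts to a bijection $\tilde I_0\to I_0$. Use this bijection to identify $\tilde M$ with $M$. Assume also that, whenever $i\in I_1$ and $|O_i|>1$, at most one node of $\tilde I_0$ has a neighbour in $O_i$. Then $\tilde f$ and $f$ can be chosen in their orbits so that condition (a) holds.
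\end{lemma}
\begin{proof}
For $i\in I_1$, let $\mathcal P_i$ be the space of polynomials in the $\gamma_l$ which have degree at most $-\al_i(h_l)$ in each $\gamma_l$. The vectors
$$\prod_{l\in I_0}(\ad e_l)^{n_l}e_i,\qquad i\in I_1,\quad 0\le n_l\le-\al_i(h_l),$$
form a basis of $\g_1$. So formula \eqref{P}, with $f$ allowed to vary, defines an isomorphism $\g_{-1}\cong\bigoplus_{i\in I_1}\mathcal P_i$. The same holds for $\tg$.

Let $i\in I_1$. Then $O_i\subset\tilde I_1$, and by \eqref{fold} multiplication maps $\prod_{j\in O_i}\tilde{\mathcal P}_j$ to $\mathcal P_i$. This map is onto. Indeed, if $|O_i|=1$ it is the identity. Otherwise only one variable occurs, and we can factor into linear polynomials.

We obtain a surjective morphism $\tg_{-1}\to\g_{-1}$. Take a general $\tilde f\in\tg_{-1}$, and let $f$ be its image. Then $\tilde f$ and $f$ lie in the open orbits, and all the $\tilde P_j$ are nonzero. So (a) holds for $i\in I_1$, with $q=\gamma$ and $p=\beta$.

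Let $i\in I_0$. No two nodes of $I_0$ are adjacent, so by \eqref{fold} no node of $O_i$ has a neighbour in $\tilde I_0$. Hence one of the $\tilde P_j$, $j\in O_i$, is $\beta_i$, and the others are nonzero constants. So (a) holds with $q=\beta$ and $p=-\gamma$.
\end{proof}

\section{Quotient maps onto $\W(\g,f)$ with $\g$ of classical type}
Here and in the next section we use Bourbaki's numbering of the simple roots. The weighted Dynkin diagrams are taken from \cite{CM}. Let $V_d$ be the irreducible $sl(2)$--module of dimension $d$. Each summand $V_d$ of $\g$ contributes the weight $(d+1)/2$ to $\mathbf w(\g,f)$.

\begin{prop}\label{classical}
The hypotheses of Proposition \ref{crit} can be satisfied for the first two rows of Table 1, with $D$ as in the table.
\end{prop}
\begin{proof}
Case $(B_n,A_{2n-1})$. Put $O_i=\{i,2n-i\}$ for $1\le i\le n$. In type $B_n$ we have $\al_{n-1}(h_n)=-2$, and \eqref{fold} holds. Both gradings are even, and $I_0=\tilde I_0=\{n\}$. So Lemma \ref{even} gives (a). The weights are
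\begin{align*}
\mathbf w(\g,f)&=\{1,n,n\}\sqcup\{2,4,\dots,2n-2\},\\
\mathbf w(\tg,\tilde f)&=\{1,n,n\}\sqcup\{2,3,\dots,2n-1\}.
\end{align*}
Since $D=\{3,5,\dots,2n-1\}$, condition (b) holds.

Case $(C_n,D_{n+1})$. Put $O_i=\{i\}$ for $i<n$ and $O_n=\{n,n+1\}$. In type $C_n$ we have $\al_n(h_{n-1})=-2$, and \eqref{fold} holds. If $a=b=n$ is odd, there are two orbits of type $(n+1,n+1)$. They are exchanged by the diagram automorphism, so they have isomorphic $\W$--algebras. We take the one with $\tilde\al_n(\tilde x)=0$.

In all cases both gradings are even, and
$$I_0=\tilde I_0=\{\,l:\ n-b<l\le n,\ \ l\equiv n-b+1\!\!\pmod 2\,\}.$$
The only neighbour of a node of $O_n$ is $n-1$. So Lemma \ref{even} gives (a).

As $sl(2)$--modules,
\begin{align*}
\g&=S^2V_a\oplus S^2V_b\oplus(V_a\otimes V_b),\\
\tg&={\textstyle\bigwedge^2}V_{a+1}\oplus{\textstyle\bigwedge^2}V_{b+1}\oplus(V_{a+1}\otimes V_{b+1}).
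\end{align*}
We have $\bigwedge^2V_{d+1}\cong S^2V_d$ and $V_{a+1}\otimes V_{b+1}\cong(V_a\otimes V_b)\oplus V_{2n+1}$. Therefore $\mathbf w(\tg,\tilde f)=\mathbf w(\g,f)\sqcup\{n+1\}$. Since $D=\{n+1\}$, condition (b) holds.
\end{proof}

\section{Quotient maps onto $\W(\g,f)$ with $\g$ of exceptional type}
\begin{prop}\label{exceptional}
The hypotheses of Proposition \ref{crit} can be satisfied for the last three rows of Table 1, with $D$ as in the table.
\end{prop}
\begin{proof}
Table 2 lists the weighted Dynkin diagrams, the weights and the degrees. Condition (b) and the values of $D$ can be read off from it.

\vskip8pt
\centerline{\begin{tabular}{c|c|c|c|c}
algebra & orbit & diagram & $\mathbf w$ & $\mathbf d$\\\hline
$F_4$ & $F_4(a_1)$ & $2,2,0,2$ & $2,3,4,6,6,8$ & $2,6,8,12$\\
$E_6$ & $E_6(a_1)$ & $2,2,2,0,2,2$ & $2,3,4,5,6,6,8,9$ & $2,5,6,8,9,12$\\\hline
$G_2$ & $G_2(a_1)$ & $0,2$ & $2,2,2,3$ & $2,6$\\
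$D_4$ & $(5,3)$ & $2,0,2,2$ & $2,2,2,3,4,4$ & $2,4,4,6$\\\hline
$G_2$ & $\tilde A_1$ & $1,0$ & $1,1,1,2,5/2,5/2$ & $2,6$\\
$C_3$ & $(4,1,1)$ & $2,1,0$ & $1,1,1,2,5/2,5/2,4$ & $2,4,6$
\end{tabular}}
\vskip5pt
\centerline{\small Table 2}
\vskip8pt

Case $(F_4,E_6)$. The sets $O_1=\{1,6\}$, $O_2=\{3,5\}$, $O_3=\{4\}$, $O_4=\{2\}$ form a folding. Both gradings are even, with $I_0=\{3\}$ and $\tilde I_0=\{4\}$. So Lemma \ref{even} gives (a).

Case $(G_2,D_4)$. The sets $O_1=\{2\}$, $O_2=\{1,3,4\}$ form a folding. Both gradings are even, with $I_0=\{1\}$ and $\tilde I_0=\{2\}$. Again Lemma \ref{even} gives (a).

Case $(G_2,C_3)$. Put $O_1=\{2\}$ and $O_2=\{1,3\}$. The nodes $1$ and $3$ are not adjacent, and
$$\tilde\al_2(\tilde h_1)=\tilde\al_2(\tilde h_3)=-1=\al_1(h_2),\qquad
(\tilde\al_1+\tilde\al_3)(\tilde h_2)=-3=\al_2(h_1).$$
So \eqref{fold} holds.

The space $\g_{1/2}$ has basis $e_1,[e_2,e_1]$, and $\tg_{1/2}$ has basis $\tilde e_2,[\tilde e_3,\tilde e_2]$. In both cases call the corresponding Weyl fields $\Phi_1,\Phi_2$, and rescale the nilpotent element so that $[{\Phi_1}_\la\Phi_2]=1$. This identifies both $M$ and $\tilde M$ with the Weyl vertex algebra generated by $\beta,\gamma,\Phi_1,\Phi_2$. By \eqref{P},
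$$P_1=\tilde P_2=\Phi_1-\gamma\Phi_2,\qquad P_2=\tilde P_3=\beta,\qquad \tilde P_1=(\tilde f|\tilde e_1).$$
The constant $\tilde P_1$ is nonzero if $\tilde f$ is a general element of $\tg_{-1}$, as we may assume.

For $i=2$, condition (a) holds with $(p_1,q_1,p_2,q_2)=(-\gamma,\beta,\Phi_1,\Phi_2)$. For $i=1$ it holds with
$$p_1=\beta-\tfrac12\Phi_2^2,\qquad q_1=\gamma,\qquad p_2=-\Phi_2,\qquad q_2=\Phi_1-\gamma\Phi_2.$$
These fields generate $M$. They form a Darboux system, since $[{p_1}_\la q_2]=-\Phi_2+\Phi_2=0$ and $[{q_2}_\la q_2]=-\gamma+\gamma=0$, and the other brackets are immediate.
\end{proof}

\section{The classification of quotients at the critical level}
Let $\mathcal B$ be the flag variety of $\g$ and $\mathcal B_f\subset\mathcal B$ the Springer fibre of $f$. We need the following result.

\begin{theorem}[Lehn--Namikawa--Sorger \cite{LNS}]\label{lns}
Let $f$ be a non-regular nilpotent element of a simple Lie algebra $\g$. The restriction map $H^2(\mathcal B,\mathbb Q)\to H^2(\mathcal B_f,\mathbb Q)$ is an isomorphism, unless $(\g,f)$ occurs in the first two columns of Table 1.
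\end{theorem}

The restriction map is injective for every non-regular $f$. Indeed, it is $W$--equivariant and its source is the reflection representation. It is nonzero because $\mathcal B_f$ contains a projective curve.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{simple}]
Part (1) of the theorem follows from Propositions \ref{crit}, \ref{classical} and \ref{exceptional}. Each $\W(\g,f)$ is non-negatively graded, with one-dimensional weight zero space. So it has a unique maximal graded ideal, and a graded surjection between two such algebras identifies their simple graded quotients. This proves the corollary.

For part (2), let $\W(\g',f')\to\W(\g,f)$ be a graded surjection with nonzero kernel. Let $S'$ be the slice at $f'$, and let $\mathcal N,\mathcal N'$ be the nilpotent cones. The induced map of polynomial rings $\C[S']\to\C[S]$ is onto. By \eqref{grW} it is not bijective, so $\dim S'>\dim S$.

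The simple graded quotients are isomorphic. By \cite{A1}, their associated varieties are $S\cap\mathcal N$ and $S'\cap\mathcal N'$, so these varieties are isomorphic. In particular,
$$\dim S'-\rk\g'=\dim S-\rk\g>0.$$
Hence $f'$ is not regular, and $\rk\g'>\rk\g$.

The Springer resolutions of $\mathcal N$ and $\mathcal N'$ restrict to two projective crepant resolutions of $S\cap\mathcal N$. These are homotopy equivalent to the Springer fibres $\mathcal B_f$ and $\mathcal B'_{f'}$, respectively. Two such resolutions are isomorphic outside closed subsets of codimension at least two, so they have the same second Betti number. Therefore
$$\dim H^2(\mathcal B_f,\mathbb Q)=\dim H^2(\mathcal B'_{f'},\mathbb Q)\ge\rk\g'>\rk\g=\dim H^2(\mathcal B,\mathbb Q).$$
By Theorem \ref{lns}, the pair $(\g,f)$ occurs in Table 1.
\end{proof}

\begin{rem}
By \cite{FF}, \cite{F}, the algebra $Z(\g)$ consists of the functions on the space of ${}^L\g$--opers on the formal disc, and $Z(\g)\subset\pi$ is the pullback along the Miura transformation. This transformation commutes with the embedding ${}^L\g\subset{}^L\tg$ constructed in Lemma \ref{center}. Theorem \ref{main}(1) therefore says that $\W(\g,f)$ is the restriction of the family $\W(\tg,\tilde f)$ from ${}^L\tg$--opers to ${}^L\g$--opers. The embeddings which occur are
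$$C_n\subset A_{2n-1},\qquad B_n\subset D_{n+1},\qquad F_4\subset E_6,\qquad G_2\subset D_4,\qquad G_2\subset B_3.$$
\end{rem}

\begin{rem}
The Zhu algebra of $\W(\g,f)$, taken with respect to its grading, is the finite $\W$--algebra $U(\g,f)$ \cite{DK}. So each row of Table 1 also yields a surjection $U(\tg,\tilde f)\to U(\g,f)$. For the subregular rows, compare \cite{ACET}.
\end{rem}

\end{document}
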